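\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\title[Sharp hole theorems in the unit ball]{Sharp hole theorems for Gaussian analytic functions in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the logarithmic asymptotics of the probability that the hyperbolic Gaussian analytic function of intensity $L$ in the unit ball of $\C^n$ has no zeros in a ball of radius $r$. As $L\to\infty$ we obtain the first two terms. As $r\to1$ we find a transition at $L=n$ and obtain the sharp constant for every $L\neq n$. For $n=1$ and $L<1$ this closes a gap left by Buckley, Nishry, Peled and Sodin.
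\end{abstract}

\maketitle

\section*{Introduction}

Let $\B_n$ be the unit ball of $\C^n$, $n\ge1$, and write $(x)_m=\Gamma(x+m)/\Gamma(x)$. The \emph{hyperbolic Gaussian analytic function} (GAF) of \emph{intensity} $L>0$ is
\[
 f_L(z)=\sum_\alpha a_\alpha\Bigl(\frac{(L)_{|\alpha|}}{\alpha!}\Bigr)^{1/2}z^\alpha,\qquad z\in\B_n,
\]
where the $a_\alpha$ are independent standard complex Gaussians. Its covariance kernel is $(1-z\cdot\bar w)^{-L}$. If $\hat f_L(z)=(1-|z|^2)^{L/2}f_L(z)$, the law of $|\hat f_L|$ is invariant under the automorphisms of $\B_n$ (see \cite{BMP}). Thus the probability that the zero variety $Z_{f_L}$ misses a pseudo-hyperbolic ball depends only on the radius, and we set
\[
 H=H(L,r)=-\log\PP\bigl[Z_{f_L}\cap B(0,r)=\emptyset\bigr].
\]
The hole theorem of Buckley, Massaneda and Pridhnani \cite[Theorem 4]{BMP} states that, for fixed $r$ and large $L$, $H$ lies between two positive multiples of $L^{n+1}$. Here we determine the asymptotics of $H$, with estimates that are uniform in both variables.

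Let $\sigma$ be the normalised measure on the unit sphere $\Sph$, and let $\|\cdot\|_p$ be the norm of $L^p(\sigma)$. The monomials $u_\alpha(\zeta)=((n)_{|\alpha|}/\alpha!)^{1/2}\zeta^\alpha$ are orthonormal in $L^2(\sigma)$ \cite[1.4.8--9]{Ru}. There are $d_m=(n)_m/m!$ of them of degree $m$, and $\sum_{|\alpha|=m}|u_\alpha|^2=d_m$ on $\Sph$. In this basis
\begin{equation}\label{expansion}
 f_L(r\zeta)=\sum_\alpha a_\alpha\,\lambda_{|\alpha|}^{1/2}\,u_\alpha(\zeta),\qquad
 \lambda_m=\lambda_m(r)=\frac{(L)_m}{(n)_m}\,r^{2m}.
\end{equation}
The results are expressed in terms of
\[
 S=S(L,r)=\sum_{m\ge0}d_m\log^+\lambda_m,\qquad \delta=1-r^2,\qquad \beta=(L-n)\log\frac1\delta .
\]
There are three regimes, according to whether $\beta$ tends to $+\infty$, tends to $-\infty$, or stays bounded.

Section 1 treats the first regime, which contains that of \cite{BMP}.

\begin{theorem}\label{large}
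There is $C=C(n)$ such that, for all $L\ge n$ and all $r\in(0,1)$,
\[
 |H(L,r)-S(L,r)|\le C\,\frac{(1+\beta)^n}{\delta^n}.
\]
Moreover, $S\simeq\beta^{n+1}\delta^{-n}$ for $\beta\ge\beta_0(n)$. Hence $H=S\,(1+\mathrm O(1/\beta))$ as $\beta\to+\infty$.
\end{theorem}

Evaluating $S$ gives two-term expansions.

\begin{corollary}\label{explicit}
\textup{(a)} Fix $r\in(0,1)$ and let $t_r$ be the positive solution of $t(1+t)^{-1-1/t}=r^2$. As $L\to\infty$,
\[
 H=\frac{n}{(n+1)!}\Bigl(\int_0^{t_r}t^{n-1}\log(1+t)\,dt\Bigr)L^{n+1}
 -\Bigl(n-\frac12\Bigr)\frac{t_r^n}{n!}\,L^n\log L+\mathrm O(L^n).
\]
\textup{(b)} Fix $L>n$. As $r\to1$,
\[
 H=\frac{(L-n)^{n+1}}{(n+1)!}\,\frac1{\delta^n}\Bigl(\log\frac1\delta+\log\log\frac1\delta+\mathrm O(1)\Bigr)^{n+1}.
\]
\end{corollary}

Since Theorem~\ref{large} is uniform, it also passes to the flat limit.

\begin{corollary}\label{flat}
Let $f_\infty(z)=\sum_\alpha a_\alpha z^\alpha/\sqrt{\alpha!}$, $z\in\C^n$. As $R\to\infty$,
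\[
 -\log\PP\bigl[Z_{f_\infty}\cap B(0,R)=\emptyset\bigr]
 =\frac{n\,e^{n+1}}{(n+1)(n+1)!}R^{2n+2}-\frac{(2n-1)e^n}{n!}R^{2n}\log R+\mathrm O(R^{2n}).
\]
\end{corollary}

The sum $S$ is the analogue of the one that Nishry \cite{N2} showed to govern entire Gaussian Taylor series in one variable. For $n=1$ the leading term in Corollary~\ref{explicit}(b) is due to Buckley, Nishry, Peled and Sodin \cite{BNPS}. In Corollary~\ref{flat} the order of magnitude was found by Sodin and Tsirelson \cite{ST} for $n=1$ and by Zrebiec \cite{Zr} in general. For $n=1$ the constant $e^2/4$ is Nishry's \cite{N1}, and Ghosh and Nishry \cite{GN} obtained the error $\mathrm O(R^2\log^2R)$.

For sections of the $N$-th power of a positive line bundle on a compact manifold, the order $N^{n+1}$ is due to Shiffman, Zelditch and Zrebiec \cite{SZZ}. On Riemann surfaces the constant was found by Dinh, Ghosh and Wu \cite{DGW}, and Wu and Xie \cite{WX} obtained the error $\mathrm O(N\log N)$. In several variables the only earlier exact rates that we know of are those of Zhu \cite{Zhu}, for $SU(n+1)$ polynomials on polydiscs. The second terms in the two corollaries seem to be new even for $n=1$.

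To bound the hole probability from below we make the constant term dominate, as in \cite{ST,N1,BMP}, and we use Gaussian correlation, as in \cite{BNPS}. To bound it from above we use a different method. We take the Taylor coefficients of $\log f_L$ as coordinates, a change of variables with constant Jacobian once $a_0$ is fixed. In these coordinates the hole event lies essentially in a convex body, whose volume can be estimated by duality.

In Section 2 we turn to $L<n$, where $S=0$.

\begin{theorem}\label{small}
Given $L_0\in(0,n)$ there are $C$ and $\beta_1$, depending only on $n$ and $L_0$, such that for $L_0\le L<n$ and $\beta\le-\beta_1$,
\[
 \bigl|H(L,r)-|\beta|\,\delta^{-L}\bigr|\le C\,\delta^{-L}\log|\beta| .
\]
In particular, for fixed $L\in(0,n)$ and $r\to1$,
\[
 H=\frac1{\delta^L}\Bigl((n-L)\log\frac1\delta+\mathrm O\bigl(\log\log\frac1\delta\bigr)\Bigr).
\]
\end{theorem}

For $n=1$ and $0<L<1$, \cite[Theorem 1]{BNPS} places $H$ between $\frac12-\mathrm o(1)$ and $1+\mathrm o(1)$ times this main term, and leaves the gap as an open problem. Theorem~\ref{small} shows that the larger value is the right one. As in \cite{BNPS}, we condition on a part of $f_L$ of small variance. We then replace the average of $\log|f_L|$ used there by the measure of the set where $f_L$ is small and its derivative is not. The mechanism resembles entropic repulsion for real Gaussian fields; see \cite{FFM}.

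The last section deals with the window between the two regimes.

\begin{theorem}\label{window}
For every $A>0$ there are $c,C>0$, depending only on $n$ and $A$, such that
\[
 c\,\delta^{-n}-\log2\le H(L,r)\le C\,\delta^{-n}\qquad\text{whenever }|\beta|\le A .
\]
\end{theorem}

This includes the critical intensity $L=n$. For $n=L=1$, Peres and Vir\'ag \cite{PV} proved that $\delta H\to\pi^2/6$. For $L=n\ge2$ we obtain only the order of magnitude, and we do not prove that $\delta^nH$ converges. Nor do we treat the limit $L\to0$.

We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ when also $Y\lesssim X$. Positive constants $c,C$ may change from line to line, and depend only on $n$ unless we say otherwise. The hole event is denoted by $\mathcal H$, and $\Rad=\sum_j z_j\,\partial/\partial z_j$ is the radial derivative.

\section{Large intensities}

Put $T=(1+\beta^+)/\delta$. If $b=L-n>0$, then
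\[
 \frac{(L)_m}{(n)_m}\le\frac{(b+1)_m}{m!}=\sum_{j\le m}\frac{(b)_j}{j!},
\]
so $\lambda_m(s)\le(1-s^2)^{-b}$ for all $s\in(0,1)$. If $L\le n$, then $\lambda_m(s)\le1$. Taking $s=r$, and then $s^2=r^2(1+\delta)=1-\delta^2$, we get for every $L>0$
\begin{equation}\label{lambda}
 \lambda_m\le e^{\beta^+},\qquad \lambda_m\le e^{2\beta^+}(1+\delta)^{-m}\le e^{\delta(2T-m/2)} .
\end{equation}
For $L>n$ the ratios $\lambda_{m+1}/\lambda_m$ decrease, and for $L\le n$ they are less than $1$. Since $\lambda_0=1$, the set $\{m:\lambda_m\ge1\}$ is an interval $\{0,\dots,M\}$. By \eqref{lambda},
\begin{equation}\label{cutoff}
 M\le4T,\qquad S=\sum_{m=1}^Md_m\log\lambda_m\lesssim\beta^+T^n,\qquad \min(1,\lambda_m)\le e^{2-m/(4T)} .
\end{equation}
The last inequality is trivial for $m\le8T$, and for $m>8T$ it follows from $\delta\ge1/T$.

We first deduce the corollaries from Theorem~\ref{large}.

\begin{proof}[Proof of Corollary~\ref{explicit}]
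Here constants may also depend on the fixed parameter.

(a) The error in Theorem~\ref{large} is $\mathrm O(L^n)$. For $1\le m\lesssim L$, Stirling's formula and $d_m\simeq m^{n-1}$ give
\begin{equation}\label{stirling}
 \log\lambda_m=L\,h(m/L)-(n-\tfrac12)\log m+\mathrm O(1),
\end{equation}
where $h(t)=(1+t)\log(1+t)-t\log t+t\log r^2$. The function $h$ is strictly concave, with $h(0)=0$, $h'(0^+)=+\infty$ and $h(\infty)=-\infty$. So it has a single positive zero, namely $t_r$, and $h'(t_r)<0$. Hence $M=t_rL+\mathrm O(\log L)$, and replacing $M$ by $t_rL$ in the sum for $S$ costs $\mathrm O(L^{n-1}\log^2L)$. Since $d_m$ is a polynomial in $m$ with leading term $m^{n-1}/(n-1)!$, and $t^{n-1}h(t)$ has bounded variation on $[0,t_r]$,
\begin{equation}\label{riemann}
 S=\frac{L^{n+1}}{(n-1)!}\int_0^{t_r}t^{n-1}h(t)\,dt-\Bigl(n-\frac12\Bigr)\frac{t_r^n}{n!}L^n\log L+\mathrm O(L^n).
\end{equation}
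Finally, $h(t)-th'(t)=\log(1+t)$, and an integration by parts gives
\[
 (n+1)\int_0^{t_r}t^{n-1}h(t)\,dt=\int_0^{t_r}t^{n-1}\log(1+t)\,dt.
\]

(b) Let $b=L-n$ and $m_1=\delta^{-1}\log(1/\delta)\simeq T$. For $1\le m\le4T$,
\[
 \log\lambda_m=b\log m-m\delta+\mathrm O(1)=b\log m_1-m\delta+\mathrm O\bigl(1+|\log(m/m_1)|\bigr).
\]
These errors, weighted by $d_m$, add up to $\mathrm O(m_1^n)$. Therefore
\[
 H=\sum_{m\le 4T} d_m(b\log m_1-m\delta)^++\mathrm O(m_1^n)=\frac{(b\log m_1)^{n+1}}{(n+1)!\,\delta^n}+\mathrm O(m_1^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flat}]
Almost surely $f_L(z/\sqrt L)\to f_\infty(z)$ locally uniformly as $L\to\infty$. Let $p_L(R)$ and $p_\infty(R)$ be the probabilities that these functions have no zeros in $B(0,R)$. Hurwitz's theorem and Fatou's lemma give, for $R'<R$,
\[
 \limsup_{L\to\infty}p_L(R)\le p_\infty(R)\le\liminf_{L\to\infty}p_L(R').
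\]
With $r=R/\sqrt L$ we have $\delta\to1$ and $\beta\to R^2$, and $M$ stays bounded. Hence $S$ tends to the continuous function $S_\infty(R)=\sum_m d_m\log^+(R^{2m}/(n)_m)$. Applying Theorem~\ref{large} and letting $R'\uparrow R$, we get
\[
 |\log p_\infty(R)+S_\infty(R)|\le C(1+R^2)^n.
\]
The numbers $R^{2m}/(n)_m$ satisfy \eqref{stirling} with $R^2$ in place of $L$ and $h(t)=t\log(e/t)$. So $S_\infty(R)$ is given by \eqref{riemann} with these choices and with $e$ in place of $t_r$. Since $\int_0^e t^n\log(e/t)\,dt=e^{n+1}/(n+1)^2$, the result follows.
\end{proof}

The proof of Theorem~\ref{large} rests on three lemmas, which we prove at the end of the section. The first is a small ball estimate.

\begin{lemma}\label{smallball}
\textup{(a)} There is $t_0=t_0(n)$ such that for $0<L\le n$, $r\in(0,1)$ and $t\ge t_0$,
\[
 \PP\Bigl[\sup_{B(0,r)}|\hat f_L|\le t\Bigr]\ge\exp\bigl(-Ct^{2n}e^{-t^2}\delta^{-n}\bigr).
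\]
\textup{(b)} If $\tau\ge1$ and $0\le v_m\le e^{2-m/(4\tau)}$, then $G=\sum_\alpha a_\alpha v_{|\alpha|}^{1/2}u_\alpha$ satisfies
\[
 \PP\bigl[\|G\|_\infty\le C\tau^{n/2}\bigr]\ge e^{-C\tau^n}.
\]
\end{lemma}

The second is a variant of Nevanlinna's lemma on the logarithmic derivative. It involves only the real part, and this is what avoids the loss of a logarithm.

\begin{lemma}\label{logder}
Let $0<\rho<r<s$, and let $f$ be holomorphic near $\overline{B(0,s)}$ and without zeros in $B(0,r)$. Then
\[
 \int_\Sph\Bigl|\re\frac{\Rad f}{f}(\rho\zeta)\Bigr|\,d\sigma(\zeta)\le\frac{6}{\log(s/r)}\log\Bigl(1+\frac{\|f(s\,\cdot)\|_2^2}{|f(0)|^2}\Bigr).
\]
\end{lemma}

For the third, let $M\ge1$ and let $\mathcal P_M$ be the space of polynomials of degree at most $M$ that vanish at $0$. We identify it with $\C^N$, where $N=\sum_{m=1}^Md_m\simeq M^n$, through the basis $\{u_\alpha\}$.

\begin{lemma}\label{volume}
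There is a convex body $Q_M\subset\mathcal P_M$ with $\vol Q_M\le C^N/N!$ and the following property. If $F$ is holomorphic in $\B_n$, $F(0)=0$ and $\sup_{\rho<1}\|\re F(\rho\,\cdot)\|_1\le1$, then the Taylor polynomial of $F$ of degree $M$ belongs to $Q_M$.
\end{lemma}

We shall also use repeatedly that, if $0\le x_\alpha\le\theta<1$,
\begin{equation}\label{laplace}
 \E\exp\Bigl(\sum_\alpha x_\alpha|a_\alpha|^2\Bigr)=\prod_\alpha\frac1{1-x_\alpha}\le\exp\Bigl(\frac1{1-\theta}\sum_\alpha x_\alpha\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{large}]
\emph{Upper bound for $H$.} This part works for every $L>0$. Define $G$ as in Lemma~\ref{smallball}(b), with $v_0=0$ and $v_m=\min(1,\lambda_m)$ for $m\ge1$. By \eqref{cutoff} we may take $\tau=T$. For $\lambda\ge1$, the density of a complex Gaussian of variance $\lambda$ is at least $\lambda^{-1}$ times the standard density. Hence, by \eqref{expansion},
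\[
 \PP\bigl[\|f_L(r\,\cdot)-a_0\|_\infty\le CT^{n/2}\bigr]\ge e^{-S}\,\PP\bigl[\|G\|_\infty\le CT^{n/2}\bigr]\ge e^{-S-CT^n}.
\]
The event $|a_0|>CT^{n/2}$ is independent of this one and has probability $e^{-C^2T^n}$. By the maximum principle the two together imply $\mathcal H$. Thus
\begin{equation}\label{upperH}
 H\le S+CT^n\qquad(L>0).
\end{equation}

\emph{Lower bound for $H$.} We may assume $S>0$, so that $L>n$ and $M\ge1$. Define $s\in(r,1)$ by $s^2=r^2(1+\delta)^{1/2}$. Then $\log(s/r)\ge\delta/8$ and, by \eqref{lambda}, $\lambda_m(s)\le e^{2\beta-m\delta/4}$. Let $X=\|f_L(s\,\cdot)\|_2^2=\sum_\alpha\lambda_{|\alpha|}(s)|a_\alpha|^2$. By \eqref{laplace},
\[
 \E\exp\bigl(\tfrac12e^{-2\beta}X\bigr)\le\exp\Bigl(\sum_m d_me^{-m\delta/4}\Bigr)\le e^{C\delta^{-n}} .
\]
So $X\le2e^{2\beta}(S+C\delta^{-n})$ outside an event of probability at most $e^{-S}$. By \eqref{cutoff}, the event
\[
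 \mathcal G=\bigl\{X\le e^{C(1+\beta)}\delta^{-n}\bigr\}
\]
therefore has $\PP[\mathcal G^c]\le e^{-S}$ for a suitable $C$.

On $\mathcal H\cap\mathcal G$ write $f_L(rz)=a_0e^{g(z)}$, with $g$ holomorphic in $\B_n$ and $g(0)=0$. Let $F=\Rad g$. Lemma~\ref{logder} and the inequality $\log(1+x^2)\le x$, $x\ge0$, give
\[
 \sup_{\rho<1}\|\re F(\rho\,\cdot)\|_1\le\frac C\delta\Bigl(1+\beta+\frac{\delta^{-n/2}}{|a_0|}\Bigr)\le y:=CT\Bigl(1+\frac{\delta^{-n/2}}{|a_0|}\Bigr).
\]
By Lemma~\ref{volume}, the Taylor polynomial of $F$ of degree $M$ lies in $yQ_M$.

Now fix $a_0\neq0$. Write $q\in\mathcal P_M$ as the sum of its homogeneous parts $q_m$, and let $\Phi(q)\in\mathcal P_M$ be the Taylor polynomial of degree $M$ of
\[
 a_0\exp\Bigl(\sum_{m=1}^M\frac{q_m}m\Bigr)-a_0 .
\]
The $m$-th homogeneous part of $\Phi(q)$ is $a_0q_m/m$ plus a polynomial function of $q_1,\dots,q_{m-1}$. Hence $\Phi$ is a diffeomorphism of $\mathcal P_M$, with constant real Jacobian $\prod_{m=1}^M(|a_0|/m)^{2d_m}$.

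Let $P\in\mathcal P_M$ be the Taylor polynomial of degree $M$ of $f_L(r\,\cdot)-a_0$. We have just seen that $P\in\Phi(yQ_M)$ on $\mathcal H\cap\mathcal G$. On the other hand, $P$ is independent of $a_0$, and by \eqref{expansion} its density is at most $\pi^{-N}\prod_{m=1}^M\lambda_m^{-d_m}=\pi^{-N}e^{-S}$. Therefore
\[
 \PP[\mathcal H\cap\mathcal G\mid a_0]\le e^{-S}\,\frac{(|a_0|+\delta^{-n/2})^{2N}}{N!}\prod_{m=1}^M\Bigl(\frac{CT}m\Bigr)^{2d_m}.
\]
Since $\E|a_0|^{2N}=N!$ and $\delta^{-nN}\le N!\,e^{\delta^{-n}}$, the middle factor has expectation at most $4^N(1+e^{\delta^{-n}})\le e^{CT^n}$. The logarithm of the product is at most
\[
 CT^{n-1}\sum_{1\le m\le4T}\log^+\frac{CT}m\lesssim T^n .
\]
Altogether $\PP[\mathcal H]\le e^{-S}+e^{-S+CT^n}$, which gives $H\ge S-CT^n$.

\emph{The size of $S$.} By \eqref{cutoff}, it remains to show that $S\gtrsim\beta^{n+1}\delta^{-n}$ for large $\beta$. Let $b=L-n$ and $\delta_0=(16(n+1))^{-2}$.

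Suppose first that $\delta\le\delta_0$. Since $\log(1+\frac b{n+j})\ge\frac b{L+j}$, we have
\[
 \log\lambda_m\ge b\log(1+m/L)-2m\delta.
\]
Considering the cases $b\ge1$ and $b<1$ shows that $\beta/L\ge1/(n+1)$ once $\beta\ge1$. So for $\beta/(16\delta)\le m\le\beta/(8\delta)$ we have $m/L\ge\delta^{-1/2}$, and hence $\log\lambda_m\ge\beta/4$. Summing over these $m$ gives the claim.

If $\delta>\delta_0$, then $\beta\simeq br^2$. For large $\beta$ and $m\le br^2/(2e)$ we have $\lambda_m\ge(br^2/(n+m))^m\ge e^m$. Hence $S\gtrsim\beta^{n+1}$, as required.
\end{proof}

For the proof of Lemma~\ref{smallball} we recall two facts about a centred Gaussian vector $X$ and closed symmetric convex sets $K,K_1,\dots,K_J$. Anderson's inequality \cite{An} says that $\PP[X+x\in K]\le\PP[X\in K]$ for every $x$. Royen's correlation inequality \cite{Ro} says that $\PP[X\in\bigcap_jK_j]\ge\prod_j\PP[X\in K_j]$. Both apply to events $\{\sup_E|X|\le t\}$ for a continuous Gaussian process, by approximating $E$ with finite sets.

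\begin{proof}[Proof of Lemma~\ref{smallball}]
(a) Let $W=\sum_{\alpha\ne0}|a_\alpha|\,d_{|\alpha|}^{1/2}\,2^{-|\alpha|}$. It is independent of $a_0$. Its coefficients are summable, so $\E e^{4W}<\infty$ by convexity. If $t\ge2$ and $|z|\le1/t$, then $(L)_m\le(n)_m$ gives $|\hat f_L(z)|\le|a_0|+2W/t$. Thus
\[
 \PP\Bigl[\sup_{B(0,1/t)}|\hat f_L|>t\Bigr]\le\E\, e^{-((t-2W/t)^+)^2}\le e^{-t^2}\,\E e^{4W}=Ce^{-t^2}.
\]
By invariance the same bound holds on every pseudo-hyperbolic ball of radius $1/t$.

A pseudo-hyperbolic ball of radius $s$ has invariant volume $s^{2n}(1-s^2)^{-n}$. Hence a maximal $1/t$-separated subset of $B(0,r)$ has at most $Ct^{2n}\delta^{-n}$ points, and the balls of radius $1/t$ centred at them cover $B(0,r)$. By the correlation inequality, for $t\ge t_0$ the probability in (a) is at least $(1-Ce^{-t^2})^{Ct^{2n}\delta^{-n}}$, which gives the claim.

(b) Let $\rho^2=e^{-1/(4\tau)}$, so that $1-\rho^2\simeq1/\tau$. By \eqref{expansion} with $L=n$, the function $e\,f_n(\rho\,\cdot)$ has the law of $G$ plus an independent Gaussian series. Apply Anderson's inequality, and then (a) with $L=n$, radius $\rho$ and $t=t_0$.
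\end{proof}

\begin{proof}[Proof of Lemma~\ref{logder}]
Fix $\zeta\in\Sph$ and let $\phi(w)=f(w\zeta)/f(0)$. Let $I(\zeta)$ be the mean of $\log^+|\phi|$ on $|w|=s$, and put $\ell=\log(s/r)$. Choose $t$ such that $\log(t/r)\ge\ell/3$, $\log(s/t)\ge\ell/3$, and $\phi$ has no zeros on $|w|=t$.

Let $w_1,\dots,w_k$ be the zeros of $\phi$ in $|w|<t$. By Jensen's formula, $k\le3I/\ell$. On $|w|=t$ the mean of $\log|\phi|$ is nonnegative and the mean of $\log^+|\phi|$ is at most $I$. So the mean of $\bigl|\log|\phi|\bigr|$ there is at most $2I$. Differentiating the Poisson--Jensen formula gives
\[
 \frac{w\phi'(w)}{\phi(w)}=\int_0^{2\pi}\frac{2te^{i\theta}w}{(te^{i\theta}-w)^2}\log|\phi(te^{i\theta})|\,\frac{d\theta}{2\pi}
 +\sum_{j=1}^k\Bigl(\frac w{w-w_j}+\frac{\bar w_jw}{t^2-\bar w_jw}\Bigr).
\]
We take means over $|w|=\rho$. The modulus of the kernel has mean $2t\rho/(t^2-\rho^2)\le1/\log(t/\rho)\le3/\ell$. Since $|w_j|\ge r>\rho$, each of the $2k$ remaining fractions has the form $\pm x/(1-x)$, where $x$ is a constant multiple of $w$ and $|x|<1$. The real part of $x/(1-x)$ has mean zero and exceeds $-1/2$, so its modulus has mean at most $1$. Thus the mean of $|\re(w\phi'/\phi)|$ is at most $6I/\ell+2k\le12I/\ell$.

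Now integrate in $\zeta$, using the rotation invariance of $\sigma$. By the concavity of the logarithm, $\int I\,d\sigma\le\frac12\log(1+\|f(s\,\cdot)\|_2^2/|f(0)|^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{volume}]
Let $K=\{p\in\mathcal P_M:\|p\|_\infty\le1\}$, let $K^\circ$ be its polar with respect to $\re\langle\cdot,\cdot\rangle_{L^2(\sigma)}$, and put $Q_M=2K^\circ$. Let $F$ be as in the statement, with Taylor polynomial $q$, and let $p\in K$. Since $\int F(\rho\zeta)p(\zeta)\,d\sigma=0$,
\[
 |\langle q,p\rangle|=\lim_{\rho\to1}\Bigl|\int_\Sph 2\re F(\rho\zeta)\,\overline{p(\zeta)}\,d\sigma(\zeta)\Bigr|\le2 .
\]
Hence $q\in Q_M$.

To estimate the volume we pass through Gaussian measure, an idea that goes back to Gluskin \cite{Gl}. Apply Lemma~\ref{smallball}(b) with $\tau=M$, $v_m=1$ for $1\le m\le M$, and $v_m=0$ otherwise. The standard Gaussian density on $\C^N$ is at most $\pi^{-N}$, so $\vol(CM^{n/2}K)\ge\pi^Ne^{-CM^n}$. As $N\simeq M^n$, this gives $\vol K\ge c^N/N!$. The Blaschke--Santal\'o inequality for symmetric convex bodies in $\mathbb R^{2N}$ \cite[Chapter 10]{Sch} states that $\vol K\cdot\vol K^\circ\le(\pi^N/N!)^2$, and the lemma follows.
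\end{proof}

\section{Small intensities}

The main tool for Theorem~\ref{small} is a decoupling inequality on the sphere. It is a continuous Brascamp--Lieb inequality in the spirit of \cite{Ba}, and we derive it from \cite{CDP} at the end of the section.

\begin{lemma}\label{decoupling}
For $i=1,\dots,k$ let $\xi_i(\zeta)=\sum_\alpha a_\alpha c_{i,|\alpha|}u_\alpha(\zeta)$, where the real numbers $c_{i,m}$ decay exponentially in $m$. Assume that $\xi(\zeta)=(\xi_1(\zeta),\dots,\xi_k(\zeta))$ is a standard Gaussian vector in $\C^k$ for each $\zeta\in\Sph$, and that $\sum_ic_{i,m}^2\le\kappa$ for all $m$. If $\psi:\Sph\times\C^k\to\mathbb R$ is Borel and $\int\E|\psi(\zeta,\xi(\zeta))|\,d\sigma<\infty$, then
\[
 \E\exp\Bigl(\frac1\kappa\int_\Sph\psi(\zeta,\xi(\zeta))\,d\sigma\Bigr)\le\Bigl(\int_\Sph\E\,e^{\psi(\zeta,\xi(\zeta))}\,d\sigma\Bigr)^{1/\kappa}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{small}]
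Write $f=f_L$, $\gamma=|\beta|$ and $V=\delta^{-L}$. Then
\[
 \delta^{-n}=e^\gamma V,\qquad\delta\le e^{-\gamma/n},\qquad\lambda_m\le1,\qquad\sum_md_m\lambda_m=V .
\]
In this proof constants depend on $n$ and $L_0$, and $\gamma$ is large in terms of these.

\emph{Upper bound for $H$.} Take $t^2=\gamma+n\log\gamma$ in Lemma~\ref{smallball}(a). It shows that $\sup_{B(0,r)}|f|\le tV^{1/2}$ with probability at least $e^{-CV}$. By Anderson's inequality the same is true of $f-a_0$. Intersecting with the independent event $|a_0|>tV^{1/2}$, we obtain
\[
 H\le(\gamma+n\log\gamma+C)V .
\]

\emph{Lower bound for $H$.} Let $\rho^2=r^2-\delta/\gamma$ and $\varepsilon=\gamma^{-3}$, and consider the random set
\[
 D=\bigl\{\zeta\in\Sph:\ |f(\rho\zeta)|\le\varepsilon V^{1/2},\ \ |\Rad f(\rho\zeta)|\ge V^{1/2}/\delta\bigr\}.
\]
We shall see that a hole forces $D$ to be very small, and that this is unlikely unless the part of $f$ of low degree is large.

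\emph{Step 1: a hole makes $D$ small.} Let $\mathcal E_1=\{\|f(r\,\cdot)\|_2^2>4\gamma V\}$. By \eqref{laplace} with $\theta=1/2$, we have $\PP[\mathcal E_1]\le e^{V-2\gamma V}\le e^{-\gamma V}$. We claim that
\begin{equation}\label{Dsmall}
 \sigma(D)\le4\gamma e^{-4\gamma}\qquad\text{on }\mathcal H\setminus\mathcal E_1 .
\end{equation}
Let $\eta=(r-\rho)/2\ge\delta/(4\gamma)$. For $\zeta\in\Sph$ let $\phi(w)=f(w\zeta)$, and let $Y(\zeta)$ be the mean of $|\phi|^2$ on the circle $|w-\rho|=\eta$. This circle lies in $|w|<r$, so $\int Y\,d\sigma\le\|f(r\,\cdot)\|_2^2\le4\gamma V$.

The function $u=\log|\phi/\phi(\rho)|$ is harmonic near the closed disc bounded by the circle, and vanishes at its centre. Hence $|\phi'(\rho)/\phi(\rho)|$ is at most $2/\eta$ times the mean of $|u|$ on the circle, and that mean is twice the mean of $u^+$. By the concavity of the logarithm,
\[
 |\Rad f(\rho\zeta)|\le|\phi'(\rho)|\le\frac2\eta\,|\phi(\rho)|\log\Bigl(1+\frac{Y(\zeta)}{|\phi(\rho)|^2}\Bigr).
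\]
If $Y(\zeta)\le e^{4\gamma}V$ and $|\phi(\rho)|=xV^{1/2}$ with $x\le\varepsilon$, this gives
\[
 \delta V^{-1/2}|\Rad f(\rho\zeta)|\le8\gamma x\bigl(4\gamma+\log(1+x^{-2})\bigr)\lesssim\gamma^2\varepsilon+\gamma\varepsilon^{1/2},
\]
and the right-hand side tends to $0$ as $\gamma\to\infty$. Thus $D\subset\{Y>e^{4\gamma}V\}$, and \eqref{Dsmall} follows from Markov's inequality.

\emph{Step 2: the low degrees.} Let $m_0=\gamma^{-1/L_0}/\delta$, which is large because $\delta\le e^{-\gamma/n}$. Write $f=f^\flat+f^\sharp$, where $f^\flat$ collects the terms of degree at most $m_0$. Uniformly in $L\in[L_0,n]$ and $m\ge1$, we have $(L)_m/m!\simeq m^{L-1}$ and $(L)_m/(n)_m\simeq m^{L-n}$. Hence
\begin{equation}\label{lowvar}
 \E\|f^\flat(\rho\,\cdot)\|_2^2=\sum_{m\le m_0}d_m\lambda_m(\rho)\lesssim m_0^L\le V/\gamma .
\end{equation}
Put
\[
 y=\gamma-(8+n/L_0)\log\gamma,\qquad\mathcal E_2=\bigl\{\|f^\flat(\rho\,\cdot)\|_2^2>yV\bigr\}.
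\]
Apply \eqref{laplace} with $\theta=1-1/\gamma$, and $x_\alpha=\theta\lambda_{|\alpha|}(\rho)$ for $|\alpha|\le m_0$. By \eqref{lowvar} and $y\le\gamma$,
\begin{equation}\label{E2}
 \PP[\mathcal E_2]\le e^{-\theta yV+CV}\le e^{-yV+(C+1)V}.
\end{equation}

\emph{Step 3: the high degrees.} Let $w_m=\lambda_m(\rho)$ for $m>m_0$ and $w_m=0$ otherwise, and set
\[
 v=\sum_md_mw_m,\qquad\bar m=\frac1v\sum_mm\,d_mw_m,\qquad v'=\sum_m(m-\bar m)^2d_mw_m .
\]
Since $1-\rho^2=\delta(1+1/\gamma)$, \eqref{lowvar} gives $v=V(1+\mathrm O(1/\gamma))$. The identity $\sum_m m\,d_m\lambda_m(\rho)=L\rho^2(1-\rho^2)^{-L-1}$ gives $\bar m\lesssim1/\delta$. For $1/\delta\le m\le4/\delta$ we have $d_mw_m\simeq\delta V$, and at least $c/\delta$ of these $m$ satisfy $|m-\bar m|\ge1/\delta$. Hence $v'\gtrsim V/\delta^2$.

Define
\[
 \xi_1(\zeta)=\frac{f^\sharp(\rho\zeta)}{\sqrt v},\qquad\xi_2(\zeta)=\frac{\Rad f^\sharp(\rho\zeta)-\bar m\,f^\sharp(\rho\zeta)}{\sqrt{v'}} .
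\]
These have the form required in Lemma~\ref{decoupling}, with $c_{1,m}=(w_m/v)^{1/2}$ and $c_{2,m}=(m-\bar m)(w_m/v')^{1/2}$. By the choice of $\bar m$, the vector $(\xi_1(\zeta),\xi_2(\zeta))$ is standard Gaussian. Moreover, since $\rho^{2m}(1+\delta m)^2\lesssim1$,
\[
 c_{1,m}^2+c_{2,m}^2\lesssim\frac{w_m(1+\delta m)^2}V\lesssim\frac{m_0^{L-n}}V\le\gamma^{n/L_0}\delta^n .
\]
So we may take $\kappa=C\gamma^{n/L_0}\delta^n$.

\emph{Step 4: $D$ is unlikely to be small.} Condition on $f^\flat$, which is independent of $\xi$, and suppose that $\mathcal E_2$ does not occur. We have
\[
 f(\rho\zeta)=f^\flat(\rho\zeta)+\sqrt v\,\xi_1(\zeta),\qquad
 \Rad f(\rho\zeta)=\Rad f^\flat(\rho\zeta)+\bar m\sqrt v\,\xi_1(\zeta)+\sqrt{v'}\,\xi_2(\zeta).
\]
Given also $\xi_1(\zeta)$, the second condition in the definition of $D$ holds with probability at least $c$, by Anderson's inequality and $v'\gtrsim V/\delta^2$. To handle the first condition we bound the density of $f(\rho\zeta)$ from below on the disc of radius $\varepsilon V^{1/2}$. This gives
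\[
 \PP[\zeta\in D\mid f^\flat]\gtrsim\varepsilon^2\exp\Bigl(-\frac{(|f^\flat(\rho\zeta)|+\varepsilon V^{1/2})^2}v\Bigr).
\]
Integrating in $\zeta$ and using Jensen's inequality, together with $y\le\gamma$ and $V/v=1+\mathrm O(1/\gamma)$, we find
\[
 p:=\E[\sigma(D)\mid f^\flat]\gtrsim\varepsilon^2\exp\Bigl(-(y^{1/2}+\varepsilon)^2\frac Vv\Bigr)\gtrsim\varepsilon^2e^{-y}=\gamma^{2+n/L_0}e^{-\gamma}.
\]
For large $\gamma$ it follows that $4\gamma e^{-4\gamma}\le p/4$. Also $p/\kappa\gtrsim\gamma^2V$, and so $p/(4\kappa)\ge\gamma V$.

Given $f^\flat$, the indicator of the event $\zeta\in D$ is a Borel function of $(\zeta,\xi(\zeta))$. Lemma~\ref{decoupling}, with $\psi$ equal to minus this indicator, yields
\[
 \E\bigl[e^{-\sigma(D)/\kappa}\mid f^\flat\bigr]\le\bigl(1-(1-e^{-1})p\bigr)^{1/\kappa}\le e^{-p/(2\kappa)} .
\]
By Markov's inequality,
\[
 \PP\bigl[\sigma(D)\le4\gamma e^{-4\gamma}\mid f^\flat\bigr]\le e^{-p/(4\kappa)}\le e^{-\gamma V}.
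\]
Combining this with Step 1 and \eqref{E2}, we get $\PP[\mathcal H]\le2e^{-\gamma V}+e^{-yV+CV}$. Since $V\ge1$, we conclude that
\[
 H\ge\bigl(\gamma-(8+n/L_0)\log\gamma-C\bigr)V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{decoupling}]
We use the following case of a theorem of Chen, Dafnis and Paouris \cite[Theorem 1(i)]{CDP}, written in complex notation. Let $(X_1,\dots,X_J)$ be a centred complex Gaussian vector whose blocks $X_j$ are standard in $\C^k$, and whose covariance matrix has norm at most $p$. Then for nonnegative Borel functions $F_j$,
\begin{equation}\label{cdp}
 \E\prod_jF_j(X_j)\le\prod_j\bigl(\E F_j(X_j)^p\bigr)^{1/p}.
\end{equation}

For each $\zeta$ the $k$ sequences $(c_{i,|\alpha|}u_\alpha(\zeta))_\alpha$ are orthonormal in $\ell^2$. Let $\Pi_\zeta$ be the orthogonal projection onto their span. Since the $u_\alpha$ are orthonormal in $L^2(\sigma)$, the operator $\int\Pi_\zeta\,d\sigma$ is diagonal, with entries $\sum_ic_{i,|\alpha|}^2\le\kappa$.

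We may assume that the right-hand side in the lemma is finite. Write $\psi_\zeta=\psi(\zeta,\xi(\zeta))$, and sample points $\zeta_1,\zeta_2,\dots$ independently from $\sigma$. By the strong law of large numbers and Fubini's theorem, we can fix a realisation of these points for which, as $J\to\infty$,
\[
 \frac1J\sum_{j\le J}\Pi_{\zeta_j}\to\int\Pi_\zeta\,d\sigma,\qquad
 \frac1J\sum_{j\le J}\E e^{\psi_{\zeta_j}}\to\int\E e^{\psi_\zeta}\,d\sigma,\qquad
 \frac1J\sum_{j\le J}\psi_{\zeta_j}\to\int\psi_\zeta\,d\sigma .
\]
The first limit is in Hilbert--Schmidt norm, and the last one holds almost surely.

The covariance matrix of $(\xi(\zeta_j))_{j\le J}$ is the Gram matrix of the sequences above, so its norm equals that of $\sum_{j\le J}\Pi_{\zeta_j}$. Given $\kappa'>\kappa$, this norm is at most $J\kappa'$ for large $J$. By \eqref{cdp} with $p=J\kappa'$, and the inequality between the geometric and arithmetic means,
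\[
 \E\exp\Bigl(\frac1{J\kappa'}\sum_{j\le J}\psi_{\zeta_j}\Bigr)\le\Bigl(\frac1J\sum_{j\le J}\E e^{\psi_{\zeta_j}}\Bigr)^{1/\kappa'}.
\]
Let $J\to\infty$ and then $\kappa'\downarrow\kappa$, using Fatou's lemma each time.
\end{proof}

\section{The critical window}

\begin{proof}[Proof of Theorem~\ref{window}]
The upper bound follows from \eqref{upperH} and \eqref{cutoff}, since $T\le(1+A)/\delta$.

For the lower bound we use the mean value property and a negative moment, as is done in \cite{BNPS} for $n=L=1$. Let $\xi(\zeta)=\delta^{L/2}f_L(r\zeta)$. By \eqref{lambda}, Lemma~\ref{decoupling} applies with $k=1$ and $\kappa=\delta^Le^{\beta^+}=\delta^{\min(L,n)}$. Take $\psi(\zeta,x)=-\log|x|$ for $x\neq0$. As $\E|\xi(\zeta)|^{-1}=\sqrt\pi$,
\[
 \E\exp\Bigl(-\frac1\kappa\int_\Sph\log|\xi|\,d\sigma\Bigr)\le\pi^{1/(2\kappa)} .
\]
On $\mathcal H$, Jensen's formula on complex lines through $0$ gives $\int\log|\xi|\,d\sigma=\log(\delta^{L/2}|a_0|)$. So on $\mathcal H$ either $|a_0|>\delta^{-L/2}/4$ or $\int\log|\xi|\,d\sigma\le-\log4$. By Markov's inequality,
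\[
 \PP[\mathcal H]\le e^{-\delta^{-L}/16}+\Bigl(\frac{\sqrt\pi}4\Bigr)^{1/\kappa}\le2\exp\Bigl(-\frac{\delta^{-\min(L,n)}}{16}\Bigr).
\]
Finally, $\delta^{-\min(L,n)}\ge e^{-A}\delta^{-n}$ when $|\beta|\le A$.
\end{proof}

\begin{thebibliography}{BNPS}

\bibitem[An]{An} T. W. Anderson, \emph{The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc. \textbf{6} (1955), 170--176.

\bibitem[Ba]{Ba} F. Barthe, \emph{A continuous version of the Brascamp--Lieb inequalities}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1850, Springer, 2004, 53--63.

\bibitem[BMP]{BMP} J. Buckley, X. Massaneda and B. Pridhnani, \emph{Gaussian analytic functions in the unit ball}, Israel J. Math. \textbf{209} (2015), 855--881.

\bibitem[BNPS]{BNPS} J. Buckley, A. Nishry, R. Peled and M. Sodin, \emph{Hole probability for zeroes of Gaussian Taylor series with finite radii of convergence}, Probab. Theory Related Fields \textbf{171} (2018), 377--430.

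\bibitem[CDP]{CDP} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved H\"older and reverse H\"older inequalities for Gaussian random vectors}, Adv. Math. \textbf{280} (2015), 643--689.

\bibitem[DGW]{DGW} T.-C. Dinh, S. Ghosh and H. Wu, \emph{Hole event for random holomorphic sections on compact Riemann surfaces}, preprint, 2024.

\bibitem[FFM]{FFM} N. Feldheim, O. Feldheim and S. Muirhead, \emph{Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin}, arXiv:2605.20587.

\bibitem[GN]{GN} S. Ghosh and A. Nishry, \emph{Gaussian complex zeros on the hole event: the emergence of a forbidden region}, Comm. Pure Appl. Math. \textbf{72} (2019), 3--62.

\bibitem[Gl]{Gl} E. D. Gluskin, \emph{Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces}, Math. USSR-Sb. \textbf{64} (1989), 85--96.

\bibitem[N1]{N1} A. Nishry, \emph{Asymptotics of the hole probability for zeros of random entire functions}, Int. Math. Res. Not. (2010), 2925--2946.

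\bibitem[N2]{N2} A. Nishry, \emph{Hole probability for entire functions represented by Gaussian Taylor series}, J. Anal. Math. \textbf{118} (2012), 493--507.

\bibitem[PV]{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d. Gaussian power series: a conformally invariant determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\bibitem[Ro]{Ro} T. Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions}, Far East J. Theor. Stat. \textbf{48} (2014), 139--145.

\bibitem[Ru]{Ru} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem[Sch]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[SZZ]{SZZ} B. Shiffman, S. Zelditch and S. Zrebiec, \emph{Overcrowding and hole probabilities for random zeros on complex manifolds}, Indiana Univ. Math. J. \textbf{57} (2008), 1977--1997.

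\bibitem[ST]{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, III. Decay of the hole probability}, Israel J. Math. \textbf{147} (2005), 371--379.

\bibitem[WX]{WX} H. Wu and S.-Y. Xie, \emph{Hole probabilities of random zeros on compact Riemann surfaces}, arXiv:2406.19114.

\bibitem[Zhu]{Zhu} J. Zhu, \emph{Hole probabilities of $SU(m+1)$ Gaussian random polynomials}, Anal. PDE \textbf{7} (2014), no. 8.

\bibitem[Zr]{Zr} S. Zrebiec, \emph{The zeros of flat Gaussian random holomorphic functions on $\C^n$, and hole probability}, Michigan Math. J. \textbf{55} (2007), 269--284.

\end{thebibliography}

\end{document}
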